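# Fermion effective action for bubble walls of finite width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate analytically the fermion contribution to the bubble nucleation prefactor, for a wall of any shape and width, at any nonzero temperature and to all orders in the fermion mass. The renormalised one loop effective action is shown to have a complete asymptotic expansion in the inverse bubble radius. Its surface and curvature terms reduce to a planar problem, which we solve for a kink in terms of gamma functions and their derivatives. For every profile, the exact surface energy lies strictly below the value given by the second order derivative expansion. As the wall tends to a step the surface energy diverges, and the finite part of the action reproduces the coefficients fitted numerically by Moss and Naylor.

## I. Introduction

A first order phase transition proceeds by the formation of bubbles, at a rate per unit volume $Ae^{-B}$ [1,2]. The exponent is the action of the critical bubble. Each field whose mass changes across the wall contributes a determinant to $A$.

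Our aim is to obtain the fermion determinant when the radius $R$ is large. No relation is assumed between the wall width $w$, the fermion mass and the temperature $T$. Neither the derivative expansion nor the high temperature expansion is then available.

Gleiser, Marques and Ramos [3] included fermions through a derivative expansion, and Baacke and Sürig [4] evaluated their determinant numerically. Moss and Naylor [5] replaced the wall by a step, summed the phase shifts numerically and fitted the nonthermal part to a volume and an area term. They reported that the rate could be enhanced or suppressed. At zero temperature, Ai, Garbrecht and Millington [6] gave numerical results for a symmetric kink in the planar approximation, and Baratella et al. [7] gave a general renormalisation of the partial wave sum.

Analytic work has gone further for the scalar field which forms the bubble. Münster and Rotsch [8] and Ivanov et al. [9] found its thin wall determinant. Nemevšek, Plešec and Ubaldi [10] have recently carried this through four orders. These calculations involve neither fermions nor a sum over thermal frequencies.

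Several ingredients used here are known. Brahm and Lee [11] and Parnachev and Yaffe [12] obtained bosonic surface energies from planar walls. Ayala et al. [13] solved the planar Dirac equation on a kink, and equation (20) below is a Euclidean form of this type of transmission amplitude. Expansions in area and curvature for sharp boundaries go back to Balian and Bloch [14]. Graham et al. [15] stressed that sharp backgrounds produce divergences which renormalisation does not remove.

We work with the radial Green function at imaginary energy, holding the angular momentum divided by $R$ fixed, as in [9]. To our knowledge the following results are new: the expansion to all orders with control of the remainder, the curvature term for a general wall and its evaluation for the kink, the inequality for the surface energy, and the exact step limit.

Section II sets up the effective action and derives its expansion. Section III treats the kink and proves the inequality. Section IV takes the step limit and compares it with [5], and Sec. V concludes. The error estimates and two longer calculations form the appendix, Sec. VI.

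## II. Green functions and partial waves

### A. Nucleation & renormalisation

Consider one Dirac field with Hamiltonian $H=-i\boldsymbol\alpha\cdot\nabla+\gamma^0m(r)$, where $m(r)=f(r-R)$. The profile $f(z)$ is any smooth real function whose first two derivatives decay exponentially. Its limits $m_\pm=f(\pm\infty)$ are the masses outside and inside the bubble, and either may vanish.

The field multiplies $A$ by $e^{-F/T}$, where $F$ is $-T\sum_\omega{\rm Tr}\log(H-i\omega)$ minus its false vacuum value. The sum runs over all odd multiples of $\pi T$. Interpolating with $m_\lambda=m_++\lambda(m-m_+)$ gives

$$F=-T\sum_\omega\int_0^1d\lambda\int d^3x\,(m-m_+)\,{\rm Re\,tr}\,\gamma^0(H_\lambda-i\omega)^{-1}(x,x).\tag{1}$$

The summand is even, and from now on $\omega$ stands for $|\omega|$ inside such sums.

At each point $x$ we subtract the same integrand evaluated for the constant mass $m_\lambda(x)$. The subtracted terms give the effective potential $V_T$. We call what is left $T\sum_\omega D_\omega$.

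In the Born series for the resolvent about zero mass, even orders drop out of the spinor trace. The remainder beyond second order has a continuous kernel and needs no regulator at fixed $\omega$. The linear term gives the two point diagram,

$$D^{(2)}_\omega=\int\frac{d^3q}{(2\pi)^3}\,|\hat m(q)|^2\,\frac{q}{4\pi}\arctan\frac q{2\omega},\tag{2}$$

where $\hat m$ is the Fourier transform of $m-m_+$. This behaves as $\int(\nabla m)^2/8\pi\omega$ at large $\omega$.

In the $\overline{\rm MS}$ scheme, $T\sum_\omega 1/8\pi\omega$ is replaced by $L/16\pi^2$, with $L=2\log(\mu e^{\gamma_E}/\pi T)$. The renormalised free energy is therefore

$$F=\int d^3x\left[V_T(m)-V_T(m_+)+\frac{L}{16\pi^2}(\nabla m)^2\right]+T\sum_\omega\left[D_\omega-\frac1{8\pi\omega}\int d^3x\,(\nabla m)^2\right],\tag{3}$$

with the usual potential

$$V_T(m)=\frac{T^2m^2}{12}+\frac{Lm^4}{16\pi^2}-\frac T\pi\sum_\omega\int_\omega^\infty k\,dk\left[\sqrt{k^2+m^2}-k-\frac{m^2}{2k}+\frac{m^4}{8k^3}\right].\tag{4}$$

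### B. Thermal effective action

The radial Hamiltonians are $-i\sigma_2\partial_r+\sigma_1\kappa/r+\sigma_3m$, with $\kappa=\pm1,\pm2,\dots$ and degeneracy $2|\kappa|$. After removing the factor $-i\sigma_2$ and making a constant rotation, the equation at imaginary energy reads

$$u'=Xu,\qquad X=\frac\kappa r\sigma_1+\omega\sigma_2+m\sigma_3 .\tag{5}$$

Let $u_L$ and $u_R$ be the solutions which decay to the left and to the right. Let $P(r)$ project onto $u_L$ along $u_R$, and put $P_i={\rm tr}\,\sigma_iP$.

If $U$ is the transfer matrix, the Green function $G=(\partial_r-X)^{-1}$ equals $-U(r,r')P(r')$ for $r<r'$ and $U(r,r')[1-P(r')]$ for $r>r'$. Each channel therefore contributes $P_3/4\pi r^2$ to the trace in (1). Since $\delta G=G\,\delta X\,G$, the response to the coefficient $X_j$ of $\sigma_j$ is

$$\chi_{ij}(r,r')=\frac{\delta P_i(r)}{\delta X_j(r')}=-{\rm tr}\,\sigma_iG(r,r')\sigma_jG(r',r)=\chi_{ji}(r',r).\tag{6}$$

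Reversing the sign of $\kappa$ or $\omega$ conjugates $P_3$, so that

$$D_\omega=-4\sum_{\kappa=1}^\infty\kappa\int_0^1d\lambda\int dr\,(m-m_+)\,{\rm Re}\left\{P_3[m_\lambda]-P_3[m_\lambda(r)]\right\}.\tag{7}$$

The second term is evaluated at $r$ for the constant mass $m_\lambda(r)$.

Now put $z=r-R$, $p=\kappa/R$ and $\epsilon=1/R$. Replace $\kappa/r$ by $p\,\eta(\epsilon z)$, where $\eta(t)$ is smooth and positive, equals $1/(1+t)$ for $|t|\le1/2$, and is constant on each side for $|t|\ge1$. This defines a problem on the whole line. Denote the corresponding double integral in (7) by $\phi(p,\epsilon)$, and its Taylor coefficients in $\epsilon$ by $\phi_j(p)$.

Appendix A shows that this replacement makes an exponentially small error. It also shows that the Taylor and Euler–Maclaurin expansions hold to every order and can be summed over $\omega$ in (3). The first terms are

$$D_\omega=-4\int_0^\infty p\,dp\left(R^2\phi_0+R\phi_1+\phi_2\right)+\tfrac13\phi_0(0)+O(R^{-1}).\tag{8}$$

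To evaluate them we use the moments

$$\langle g\rangle_j=\int_{-\infty}^\infty z^j\left[g(z)-g(-\infty)\theta(-z)-g(\infty)\theta(z)\right]dz .$$

At $\epsilon=0$, a rotation about the third axis gives the real equation

$$u'=(k\sigma_1+f\sigma_3)u,\qquad k^2=p^2+\omega^2 .\tag{9}$$

Write $E(z)=\sqrt{k^2+f^2}$, with limits $E_\pm$, and let $e_\pm$ be the positive unit eigenvectors belonging to $E_\pm$. Define

$$e^{J(k)}=\lim_{z\to\infty}e^{-(E_++E_-)z}\,e_+^{T}U(z,-z)e_- .\tag{10}$$

Differentiating along the interpolation gives $\partial_\lambda J=\langle(f-m_+)P_3\rangle_0$. The variation of $e_-$ drops out because it is orthogonal to $e_-$. For constant mass $P_3=m/E$, and hence

$$\phi_0=-\Delta(k),\qquad \Delta=\langle E\rangle_0-J.\tag{11}$$

In the rotated basis, the first order perturbation is $-\epsilon z(p/k)(p\sigma_1-\omega\sigma_2)$. The planar Green function is real, so the $\sigma_2$ term changes only ${\rm Im}\,P_3$. The symmetry (6) turns the $\lambda$ integral of the other term into a difference of values of $P_1$:

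$$\phi_1=-\frac{p^2}k\int z\,dz\left[P_1(z)-\frac k{E_+}-\int dt\,Y(z+t,t)\right].$$

Here $Y$ comes from the constant mass subtraction, for which (6) is elementary,

$$Y(z,t)=-\int_{m_+}^{f(z)}dm\,\frac{km}{k^2+m^2}\,e^{-2|t|\sqrt{k^2+m^2}} .$$

We have $\int dt\,Y(z,t)=k/E(z)-k/E_+$. Also, $\int z\,dz\,[Y(z+t,t)-Y(z,t)]$ equals $\frac12t^2Y(-\infty,t)$ plus a term odd in $t$. Integrating over $t$ gives

$$\phi_1=-\frac{p^2}k\left[M-\langle k/E\rangle_1\right],\qquad M(k)=\langle P_1\rangle_1+\frac k{12}\left(\frac1{E_+^3}-\frac1{E_-^3}\right).\tag{12}$$

Insert (8), (11) and (12) into (3). The terms $\langle E\rangle_0$ and $\langle k/E\rangle_1$ cancel against moments of (4), the second after an integration by parts in $k$. We obtain, for every $N\ge0$ and fixed $T>0$,

$$F=\frac{4\pi}3R^3\left[V_T(m_-)-V_T(m_+)\right]+4\pi R^2\,\Sigma_0+8\pi R\,\Sigma_1+\sum_{n=0}^{N-1}\frac{c_n}{R^n}+O(R^{-N}).\tag{13}$$

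With $I_j=\langle f^2\rangle_j$ and $K_j=\langle f^4+f'^2\rangle_j$, the surface and curvature energies are

$$\Sigma_0=\frac{T^2I_0}{12}+\frac{LK_0}{16\pi^2}-\frac T\pi\sum_\omega\int_\omega^\infty k\,dk\left[J-\frac{I_0}{2k}+\frac{K_0}{8k^3}\right],\tag{14}$$

$$\Sigma_1=\frac{T^2I_1}{12}+\frac{LK_1}{16\pi^2}+\frac T{2\pi}\sum_\omega\int_\omega^\infty(k^2-\omega^2)\,dk\left[M+\frac{I_1}{2k^2}-\frac{3K_1}{8k^4}\right].\tag{15}$$

By repeated use of $\delta G=G\,\delta X\,G$, every $c_n$ is a convergent integral of planar Green functions. The first, which fixes the fermion factor up to $1+O(1/R)$, is

$$c_0=4\pi\left\langle V_T(f)+\frac{Lf'^2}{16\pi^2}\right\rangle_2-T\sum_\omega\left[4\int_0^\infty p\,\phi_2\,dp+\frac{\Delta(\omega)}3+\frac{\langle f'^2\rangle_2}{2\omega}\right].\tag{16}$$

## III. Walls of finite width

### A. The kink

Take

$$f=m_++y\,\delta m,\qquad y=\frac1{1+e^{z/w}},\qquad\delta m=m_--m_+ .\tag{17}$$

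The bounce of a quartic potential has this form through first order in the thin wall parameter [9]. It is convenient to define

$$a=2wE_+,\qquad b=2wE_-,\qquad s=\tfrac12(a+b),\qquad d=w\,\delta m .\tag{18}$$

The moments follow from the beta integral:

$$\begin{aligned}I_0&=-w\,\delta m^2,&K_0&=\frac{\delta m^2}{6w}-w\,\delta m^2\left(6m_+m_-+\tfrac{11}6\delta m^2\right),\\ I_1&=\frac{\pi^2w^2}6(m_-^2-m_+^2),\quad&K_1&=w^2\left[\frac{\pi^2}6(m_-^4-m_+^4)+(m_++m_-)\,\delta m^3\right],\end{aligned}\tag{19}$$

where $\delta m^n=(\delta m)^n$. The two remaining functions are calculated in Appendix B. They are

$$J=\frac12\log\frac{s^2-d^2}{ab}+\log\frac{\Gamma(1+a)\,\Gamma(1+b)}{\Gamma(1+s-d)\,\Gamma(1+s+d)},\tag{20}$$

$$\begin{aligned}\frac{\langle P_1\rangle_1}{kw^3}={}&-\left(\frac1a-\frac1b\right)\left\{[\psi(b+1)-\psi(a)]^2+\psi'(a)-\psi'(b+1)+\frac{\pi^2}3\right\}\\&+\sum_{n=0}^\infty x_n\left[\sum_\pm\frac1{(n+s\mp d)(n+s\pm d+1)}-\frac2{(n+b)(n+a+1)}\right].\end{aligned}\tag{21}$$

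Here $\psi$ is the digamma function and, with $S_n=\psi(n+a+1)+\psi(n+b+1)$,

$$x_n=(2n+2s+1)\left[\frac{S_n-\psi(a)-\psi(a+1)}a-\frac{S_n-\psi(b)-\psi(b+1)}b\right].\tag{22}$$

The terms of the series are $O(n^{-3}\log n)$. Equations (19)–(22) make $\Sigma_0$ and $\Sigma_1$ explicit for all $m_\pm$, $w$ and $T$. For the symmetric kink, $m_+=-m_-$, we have $a=b$ and $\Sigma_1=0$.

The ultraviolet behaviour provides a check. For $m_+=0$ and $m_-=m$, the first line of (21) and the last term of (12) contribute $-\pi^2m^2w^2/12k^2+\pi^2m^4w^2/16k^4$ to $M$ at large $k$. The series contributes $3m^4w^2/8k^4$. Together they cancel the subtractions in (15).

### B. A bound for any profile

About a constant mass, the kernel in (2) becomes $(q^2+4m^2)\arctan(q/2\Omega)/4\pi q$ up to a constant, where $\Omega^2=\omega^2+m^2$. Its $q^2$ term gives the second order derivative expansion,

$$F_\nabla=\int d^3x\left[V_T(m)-V_T(m_+)+Z(m)(\nabla m)^2\right],\qquad Z=\frac L{16\pi^2}+\frac T{8\pi}\sum_\omega\left[\frac1\Omega-\frac{m^2}{3\Omega^3}-\frac1\omega\right].$$

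The first two terms in the last bracket equal $\int_\omega^\infty k^3dk/E^5$. Comparing with (3), (8) and (11),

$$F=F_\nabla-4\pi R^2\,\delta\Sigma+O(R),\qquad\delta\Sigma=\frac T\pi\sum_\omega\int_\omega^\infty k\,dk\left[\int dz\,\frac{k^2f'^2}{8E^5}-\Delta(k)\right].\tag{23}$$

We now show that the bracket is positive for every $k$.

Both components of $u_L$ are positive, because the off-diagonal entries in (9) are. Write $u_1/u_2=e^h$ and $f=k\sinh h_0$. Then

$$h'=2k(\sinh h_0-\sinh h),\qquad(\log|u_L|)'=k\cosh h+\tfrac12(\log\cosh h)' .$$

The difference $v=h-h_0$ vanishes at both ends, where $u_L$ lies along $e_\pm$. By (10), $\Delta=\int[E-(\log|u_L|)']\,dz$. The total derivative depends only on the end values, so

$$\Delta=\int dz\left[k(\cosh h_0-\cosh h)-\tfrac12h_0'\tanh h_0\right].$$

Substitute $h_0'=h'-v'$, use the equation for $h'$ and integrate the $v'$ term by parts. This gives

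$$\Delta=\int dz\left[\frac{k^2}E(1-\cosh v)-\frac{k^2f'}{2E^3}\,v\right].$$

Completing the square,

$$\int dz\,\frac{k^2f'^2}{8E^5}-\Delta=\int dz\,\frac{k^2}E\left[\left(\cosh v-1-\frac{v^2}2\right)+\frac12\left(v+\frac{f'}{2E^2}\right)^2\right].\tag{24}$$

Both terms are nonnegative, and they vanish together only if $f$ is constant. Thus

$$\delta\Sigma>0\tag{25}$$

for every nonconstant profile, monotonic or not, and every temperature. The quantity $\delta\Sigma$ is independent of the renormalisation scale.

## IV. Results

We first specialise to the bubble of [5], with $m_+=0$ and $m_-=m$. In this section $E=\sqrt{k^2+m^2}$. Appendix C shows that, as $w\to0$,

$$\Sigma_0=\frac{m^2}{48\pi^2w}\left(\log\mu w+C_0\right)-\frac{m^2T\log2}{8\pi}-\frac T\pi\sum_\omega\int_\omega^\infty k\,dk\left[\frac12\log\frac{E+k}{2E}+\frac{m^2}{8k^2}\right]+o(1),\tag{26}$$

$$\Sigma_1=\frac T{2\pi}\sum_\omega\int_\omega^\infty(k^2-\omega^2)\,\frac{(E-k)^2(E+2k)}{12k^2E^3}\,dk+o(1),\tag{27}$$

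where $C_0=\log2\pi+\gamma_E-\frac12-\zeta'(2)/\zeta(2)\approx2.485$.

The renormalised surface energy therefore has no step limit. A change in the kinetic counterterm shifts $C_0$, but no counterterm independent of $w$ removes $w^{-1}\log w$. For fermions, the width cannot be treated as a small perturbation of a step.

The other terms are finite. As $T\to0$, the sums $T\sum_{\omega<k}1$ and $T\sum_{\omega<k}(k^2-\omega^2)$ tend to $k/\pi$ and $2k^3/3\pi$, and the integrals become elementary. At $\mu=m$, the first three terms of (13) tend to

$$\frac{m^2R^2}{12\pi w}\left(\log mw+C_0\right)+\left[\frac{m^4R^3}{8\pi}-\frac{3\pi-4}{9\pi}\,m^3R^2+\frac{5-6\log2}{9\pi}\,m^2R\right].\tag{28}$$

The phase shift integral in [5] carries a factor $4/\pi T$, whereas the mode sum for one Dirac field gives $1/2\pi T$. To compare, we multiply the square bracket by eight:

$$0.318\,m^4R^3-1.535\,m^3R^2+0.238\,m^2R .$$

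The fit in [5] is $0.32\,m^4R^3-1.51\,m^3R^2$, and both coefficients agree to within two per cent. The curvature term, which was not fitted, acts in the direction of the residual difference. At $mR=10$, for example, it moves the effective area coefficient to $-1.511$. The first term of (28) is missing from a calculation that regularises directly on a step.

We turn to the sign of the correction. At large $R$, the sign of $F$ is generally that of the volume term. This term depends on $\mu$ and belongs in the potential from which the bounce is found. A comparison free of this ambiguity is with the factor $A_\nabla=e^{-F_\nabla/T}$, which already includes the corrected potential and kinetic term. On the same bubble, (23) and (25) give

$$\frac{A_{\rm fermion}}{A_\nabla}=\exp\left[\frac{4\pi R^2\,\delta\Sigma}T+O(R)\right],\qquad\delta\Sigma>0 .\tag{29}$$

For sufficiently large bubbles, the part of the fermion determinant beyond two derivatives always enhances the rate.

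## V. Conclusion

The fermion determinant on a large thermal bubble has the expansion (13), with surface and curvature energies (14) and (15). For a kink these are explicit at any mass, width and temperature. They contain the step function fit of [5] as a finite part, together with a divergent term and a curvature term absent from it. For any wall, the second order derivative expansion gives a strict upper bound on the surface energy.

The remainder estimates hold at fixed profile and fixed $T>0$, so the limits in Sec. IV are limits of the coefficients. We have given $c_0$ as an integral but have not reduced it to special functions. For an actual bounce, corrections of order $R^{-2}$ to the profile enter at the same order as $c_0$. Gauge bosons need a separate treatment, since their zero frequency modes have no gap in the symmetric phase.

## VI. Appendix

### A. Error estimates

The positive constants $C$ and $c$ below may depend on $f$, $T$ and the order of the expansion. They do not depend on $R$, $\kappa$, $\omega$ or $\lambda$.

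*Decay of the Green function.* We use a quadratic form argument familiar from the theory of exponential dichotomies [16]. Let $X=p(r)\sigma_1+\omega\sigma_2+m\sigma_3$, with $p\ge0$ and $|m|\le\sup|f|$. Put $d\tau=(p+\omega)\,dr/\sqrt2$. For both the radial problem and the line problem, $\tau$ covers the real axis. Moreover $\|X\|\,dr\le\Lambda\,d\tau$, where $\Lambda=\sqrt2\,(1+\sup|f|/\pi T)$.

The form $Q=u^\dagger(\sigma_1+\sigma_2)u/\sqrt2$ satisfies $|Q|\le|u|^2$ and $dQ/d\tau=2|u|^2$. Since $\log|u|$ changes at a rate of at most $\Lambda$, integration from the left gives $Q\ge|u_L|^2/\Lambda$. Combined with $dQ/d\tau\ge2Q$, this yields

$$|u_L(\tau)|\le\sqrt\Lambda\,e^{-(\tau'-\tau)}|u_L(\tau')|,\qquad\tau<\tau'.$$

In the same way $Q\le-|u_R|^2/\Lambda$, and $u_R$ decays at the same rate to the right. The opposite signs of $Q$ imply that the sine of the angle between $u_L$ and $u_R$ is at least $1/\Lambda$. Hence $\|P\|=\|1-P\|\le\Lambda$ and

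$$\|G(r,r')\|\le\Lambda^{3/2}e^{-|\tau-\tau'|}.\tag{A1}$$

The $n$th variation of $P(r)$ is a sum of closed chains of Green functions through $r,r_1,\dots,r_n$. Each chain has length at least $2\max|\tau_i-\tau|$, so

$$\|\delta^nP(r)\|\le C\prod_{i=1}^n\int dr_i\,\|\delta_iX(r_i)\|\,e^{-2|\tau_i-\tau|/n}.\tag{A2}$$

*Terms beyond the two point diagram.* Conjugation by $\sigma_1$, followed by complex conjugation, shows that ${\rm Re}\,P_3$ is odd in the mass. Let $\tilde P$ be ${\rm Re}\,P_3$ minus its linear term. Its first two variations vanish at zero mass.

By Taylor's formula, $\tilde P[m_\lambda]-\tilde P[m_\lambda(r)]$ is then a weighted average of third variations. Two of the insertions are bounded masses. The third is bounded by

$$|f(z')-f(z)|\le C|z'-z|\,e^{c|z'-z|-c|z|},\tag{A3}$$

where $c$ can be taken as small as we wish relative to $T$.

In the radial problem, $\sqrt2\,|\tau'-\tau|=\omega|r'-r|+\kappa|\log(r'/r)|$. Equation (A2) bounds the difference by $C\ell^4e^{-c|z|}$, where $\ell=\min(1/\omega,r/\kappa)$ for $\kappa\ge5$ and $\ell=1/\omega$ otherwise. Since

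$$\sum_\kappa\kappa\,\ell^4\le C(\omega^{-4}+r^2\omega^{-2}),$$

the sums and integrals converge absolutely, and the region $|z|>R/4$ contributes $O(e^{-cR})$ to $F$.

The radial and line equations coincide for $|z|\le R/2$. By Green's identity, their Green functions at coincident points differ by $G_{\rm line}(z,t)G(t,z)$ evaluated between $t=\pm R/2$. For $|z|\le R/4$ this is $O(e^{-c(\kappa+\omega R)})$ by (A1), and so is its term linear in the mass. These errors also sum to $O(e^{-cR})$.

On the line $d\tau\ge ck\,dz$. Each integration in (A2) therefore supplies $1/k$, and (A3) supplies a further $e^{-c|z|}/k$. In particular, $|z|>R/4$ is again negligible. Derivatives with respect to $p$ and $\epsilon$ add insertions $\partial_p^i\partial_\epsilon^j[p\,\eta(\epsilon z')]$, bounded by $Ck^{1-i}|z'|^j$. The powers of $z'$ are absorbed by the exponentials. The part $\tilde\phi$ of $\phi$ which comes from $\tilde P$ thus obeys

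$$|\partial_p^i\partial_\epsilon^j\tilde\phi|\le Ck^{-4-i},\qquad p\ge0,\quad0\le\epsilon\le1.\tag{A4}$$

Truncating the Taylor series before order $N$ changes $\sum_\kappa\kappa\tilde\phi$ by at most $CR^{-N}\sum_\kappa\kappa k^{-4}\le CR^{2-N}\omega^{-2}$. The Euler–Maclaurin remainder of order $N$ for each coefficient is at most $CR^{2-N}\int|\partial_p^N(p\tilde\phi_j)|\,dp$, which obeys the same bound. All coefficients and remainders are therefore summable over $\omega$.

*The two point diagram.* By (6), the linear term contributes

$$-\tfrac14\iint dz\,dz'\,{\rm Re}\,\chi_{33}(z,z')\,[f(z)-f(z')]^2$$

to $\phi$, with $\chi_{33}$ taken at zero mass. The same symmetrisation in three dimensions gives an absolutely convergent integral equal to (2), whose partial wave expansion follows from Parseval's identity.

The preceding estimates now hold with $\ell^3$ and $k^{-3-i}$ in place of $\ell^4$ and $k^{-4-i}$. This establishes the expansion at each fixed $\omega$. For the frequency sum, rewrite (2) as

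$$D_\omega^{(2)}-\frac1{8\pi\omega}\int(\nabla m)^2=-\frac1{8\pi}\int_\omega^\infty\frac{dk}{k^2}\int d^3x\,\nabla^2m\,(4k^2-\nabla^2)^{-1}\nabla^2m .\tag{A5}$$

Here $r\nabla^2m=Rf''+(zf)''$, and the radial kernel is $(e^{-2k|r-r'|}-e^{-2k(r+r')})/4k$. Up to $O(\omega^{-2}e^{-cR})$, the expression is a quadratic polynomial in $R$ with coefficients $O(\omega^{-2})$. Asymptotic coefficients are unique, so these agree with the ones found at fixed $\omega$, and they can be summed. This completes the proof of (13).

### B. Green function for the kink

Use units with $w=1$. The components $u_1$ and $u_2$ of (9) are annihilated by the Rosen–Morse operators

$$\mathcal H_\xi=-\partial_z^2+E_+^2(1-y)+E_-^2\,y-\xi\,y(1-y),\qquad\xi=d(d\pm1).$$

Extracting $y^{a/2}(1-y)^{b/2}$ leaves the hypergeometric equation. If $\nu_\pm$ denotes the first component of $e_\pm$, then

$$u_{L1}=\nu_-\,y^{a/2}(1-y)^{b/2}\,{}_2F_1(s-d,s+d+1;1+b;1-y).$$

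The limit $y\to0$ gives

$$e^J=\frac{\nu_-}{\nu_+}\,\frac{\Gamma(a)\Gamma(1+b)}{\Gamma(s-d)\Gamma(s+d+1)}.$$

From $\nu_\pm^2=(E_\pm+m_\pm)/2E_\pm$ we have $(\nu_-/\nu_+)^2=a(s+d)/b(s-d)$, and (20) follows.

By (9), the Wronskians of the first and second components of $u_L,u_R$ are $\pm k(u_{L2}u_{R1}-u_{L1}u_{R2})$. Consequently

$$P_1=k\left(g_{d(d+1)}+g_{d(d-1)}\right),\qquad g_\xi(z)=\mathcal H_\xi^{-1}(z,z).\tag{B1}$$

We find $\langle g_\xi\rangle_1$ at one value of $\xi$, and then its dependence on $\xi$.

*A reference value.* Take $\xi_*=\delta(\delta-1)$, with $\delta=(b-a)/2$. The solution decaying to the right is $\exp(-\int W)$, where $2W=a(1-y)+by$. Hence $g_*'=1-2Wg_*$, whose bounded solution is $g_*=b^{-1}{}_2F_1(1,b-a;1+b;1-y)$. Integrating the series term by term and using Gauss's sum gives, for small $q$,

$$\int e^{qz}g_*'\,dz=\left(\frac1a-\frac1b\right)\Gamma(1+q)\Gamma(1-q)\,\frac{\Gamma(a-q)\,\Gamma(b+1)}{\Gamma(a)\,\Gamma(b+1-q)}.$$

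Since $2\langle g_*\rangle_1=-\int z^2g_*'\,dz$, two derivatives at $q=0$ give the first line of (21).

*Dependence on $\xi$.* The equation $\mathcal H_\xi\varphi=0$ has normalisable solutions at $\xi_n=(n+s)(n+s+1)$. They are

$$\varphi_n\propto y^{a/2}(1-y)^{b/2}\,\pi_n(y),\qquad\pi_n={}_2F_1(-n,n+2s+1;1+a;y),$$

and we normalise them by $\int_0^1\varphi_n^2\,dy=1$.

All three values of $\xi$ that we need lie below $\xi_0$, because $|d|,|\delta|<s$. By completeness of the Jacobi polynomials, the functions $\varphi_n/\sqrt{\xi_n-\xi}$ are an orthonormal basis for the quadratic form of $\mathcal H_\xi$. Thus $g_\xi=\sum_n\varphi_n^2/(\xi_n-\xi)$. The difference $g_\xi-g_*$ decays exponentially and its terms all have one sign, so we may integrate termwise:

$$\langle g_\xi\rangle_1-\langle g_*\rangle_1=\sum_nx_n\left[\frac1{\xi_n-\xi}-\frac1{\xi_n-\xi_*}\right],\qquad x_n=\int z\,\varphi_n^2\,dz.\tag{B2}$$

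To find $x_n$, put $\rho=y^a(1-y)^b$. The standard Jacobi integrals are

$$\mathcal I=\int_0^1\frac{\rho\,\pi_n^2}y\,dy=\frac{n!\,\Gamma(a)\Gamma(a+1)\Gamma(n+b+1)}{\Gamma(n+a+1)\Gamma(n+a+b+1)},\qquad\int_0^1\rho\,\pi_n^2\,dy=\frac{a\,\mathcal I}{2n+2s+1}.$$

Apply $\partial_b-\partial_a$ to $\mathcal I$. Acting on $\rho$, it produces $\log[(1-y)/y]=z$. Acting on $\pi_n$ it contributes nothing: since $\pi_n(0)=1$, the derivative divided by $y$ is a polynomial of degree less than $n$, orthogonal to $\pi_n$. Therefore

$$\int_0^1\frac{z\,\varphi_n^2}y\,dy=\frac{2n+2s+1}a\left[S_n-\psi(a)-\psi(a+1)\right].$$

The integral with $1/(1-y)$ follows by exchanging $a$ and $b$ and reversing the sign. As $|dz|=[1/y+1/(1-y)]\,dy$, their sum is (22). Factorising the denominators in (B2) and using (B1) gives (21).

### C. The step limit

Let $m_+=0$ and $m_-=m$. By (3) and (A5), the part of $\Sigma_0$ quadratic in $m$ is

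$$\frac{T^2I_0}{12}+m^2\int_{-\infty}^\infty\frac{dq}{2\pi}\left(\frac{\pi qw}{\sinh\pi qw}\right)^2\Pi(q).$$

Here $\Pi$ is the renormalised frequency sum of $\arctan(q/2\omega)/4\pi q$, which is the standard massless loop integral

$$\Pi(q)=\frac1{16\pi^2}\left(2+\log\frac{\mu^2}{q^2}\right)-\frac1{4\pi^2q}\int_0^\infty\frac{dp}{e^{p/T}+1}\log\left|\frac{2p+q}{2p-q}\right| .$$

For the vacuum term we use $\int_0^\infty x^\alpha\,dx/\sinh^2x=2^{1-\alpha}\Gamma(\alpha+1)\zeta(\alpha)$ and its derivative at $\alpha=2$. This gives the first term of (26). The thermal term is integrable, and its integral over $dq/2\pi$ is $-T\log2/8\pi$. Dominated convergence then gives the second term.

The quadratic part of $\Sigma_1$ is just $T^2I_1/12$, which tends to zero. Indeed $\langle f'^2\rangle_1=0$, and the term linear in $R$ in (A5) vanishes because $f''$ is odd and $(zf)''$ is even.

For the higher powers of $m$, replace (A3) by

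$$\int(1+|z|)\,|f(z+t)-f(z)|\,dz\le C|t|(1+|t|),$$

which holds uniformly as $w\to0$. Then $|\tilde\phi_0|$ and $|\tilde\phi_1|$ are bounded by $Ck^{-4}$ uniformly, so the limit can be taken inside the sums and integrals. The moments $\langle V_T(f)\rangle_j$, $\langle E\rangle_0$ and $\langle k/E\rangle_1$ tend to zero.

With $E=\sqrt{k^2+m^2}$, equation (20) tends to $\frac12\log[(E+k)/2E]$, whose quadratic part is $-m^2/8k^2$. In (21) only the first line and the $n=0$ term survive, giving

$$\langle P_1\rangle_1\to-\frac{E-k}{4E^3}.$$

This agrees with the direct solution of (9) for a step, where $P_1=1$ outside and $P_1=k/E+(1-k/E)e^{2Ez}$ inside. Substitution in (12) gives $M\to(E-k)^2(E+2k)/12k^2E^3$, which has no quadratic part. Equations (26) and (27) follow.

## References

[1] S. Coleman, Phys. Rev. D **15**, 2929 (1977); C. G. Callan and S. Coleman, Phys. Rev. D **16**, 1762 (1977).

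[2] A. D. Linde, Nucl. Phys. B **216**, 421 (1983).

[3] M. Gleiser, G. C. Marques and R. O. Ramos, Phys. Rev. D **48**, 1571 (1993).

[4] J. Baacke and A. Sürig, Phys. Rev. D **53**, 4499 (1996).

[5] I. G. Moss and W. Naylor, *Effective action for bubble nucleation rates*, hep-ph/0102104.

[6] W.-Y. Ai, B. Garbrecht and P. Millington, arXiv:1807.03338.

[7] P. Baratella, M. Nemevšek, Y. Shoji, K. Trailović and L. Ubaldi, arXiv:2502.15878.

[8] G. Münster and S. Rotsch, Eur. Phys. J. C **12**, 161 (2000).

[9] A. Ivanov, M. Matteini, M. Nemevšek and L. Ubaldi, arXiv:2202.04498.

[10] M. Nemevšek, N. Plešec and L. Ubaldi, arXiv:2612.37789.

[11] D. E. Brahm and C. L. Y. Lee, Phys. Rev. D **49**, 4094 (1994).

[12] A. Parnachev and L. G. Yaffe, hep-th/0005269.

[13] A. Ayala, J. Jalilian-Marian, L. McLerran and A. P. Vischer, hep-ph/9311296.

[14] R. Balian and C. Bloch, Ann. Phys. (N.Y.) **60**, 401 (1970).

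[15] N. Graham, R. L. Jaffe, V. Khemani, M. Quandt, O. Schröder and H. Weigel, Nucl. Phys. B **677**, 379 (2004).

[16] W. A. Coppel, *Dichotomies in Stability Theory*, Lecture Notes in Mathematics 629 (Springer, 1978).
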